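\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand\kk{\Bbbk}
\newcommand\bh{\mathbf H}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Level Algebras and Horn's Inequalities]{Level Algebras of Codimension 3, Horn's Inequalities And Level Sets of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
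We show that the classification of level O-sequences of codimension $3$ contains Horn's problem, already in type $2$. For every $r\ge2$, we attach to partitions $\lambda,\mu,\nu$ with at most $r$ parts and $|\nu|=|\lambda|+|\mu|$ a sequence $(1,3,\dots,2)$ which is level if and only if the Littlewood--Richardson coefficient $c^{\nu}_{\lambda\mu}$ is nonzero.

For level sets of points in $\PP^3$ the answer is different: the corresponding condition is that $\nu$ be a sum of rearrangements of $\lambda$ and $\mu$. Consequently, it is NP-hard to recognize the $h$-vectors of level sets of points of type $2$ in $\PP^3$. We also exhibit a level O-sequence of codimension $3$ and type $2$ which is not the $h$-vector of any level set of points.
\end{abstract}

\subjclass[2020]{Primary: 13D40; Secondary: 13H10, 14M05, 05E10}
\keywords{Level algebra, Hilbert function, level set of points, Weak Lefschetz Property, Littlewood--Richardson coefficient, hive.}

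\maketitle

\section{Introduction}

Let $R=\kk[x,y,z]$, where $\kk$ is an algebraically closed field of characteristic $0$, and let $A=R/I=A_0\oplus\cdots\oplus A_s$ be a graded Artinian algebra with $A_s\ne0$. Its {\em $h$-vector} is $(h_0,\dots,h_s)$, where $h_j=\dim A_j$, and its {\em codimension} is $h_1$. If the socle of $A$ equals $A_s$, then both $A$ and its $h$-vector are called {\em level} of {\em type} $h_s$. Type $1$ is the Gorenstein case. We say that $A$ has the {\em Weak Lefschetz Property} (WLP) if multiplication by some linear form has maximal rank in every degree. A finite set of distinct points in $\PP^3$ is {\em level} if an Artinian reduction of its coordinate ring is level, and its $h$-vector is that of the reduction.

In \cite{Ia}, Iarrobino determined the level sequences of codimension $2$. In \cite{St}, Stanley proved that a sequence of codimension $3$ is Gorenstein exactly when it is symmetric and the first difference of its first half is an O-sequence. Each of these Gorenstein sequences comes from an arithmetically Gorenstein set of points in $\PP^3$ (see \cite{GM}).

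The next case is that of codimension $3$ and type at least $2$. In \cite{GHMS}, Geramita, Harima, Migliore and Shin classified the level sequences of small socle degree. Zanello described a class of sequences of type $2$ in \cite{Za1} and found non-unimodal level sequences in \cite{Za2}. In \cite{AS1} and \cite{AS2}, Ahn and Shin used generic initial ideals and lex-segment ideals to obtain necessary conditions on a few consecutive entries. The comparison of Artinian level algebras with level sets of points was begun in \cite{GHMS} and continued by Migliore in \cite{Mi}. To our knowledge, no level sequence of codimension $3$ was known not to come from points. We shall study the following question.

\begin{ques}\label{Q:main}
Is there an analogue of Stanley's theorem for level sequences of codimension $3$ and type $2$? Is there one for level sets of points of type $2$ in $\PP^3$, and do the two classes of $h$-vectors coincide?
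\end{ques}

For a partition $\alpha=(\alpha_1>\cdots>\alpha_a>0)$, let $H_\alpha(j)$ be the number of monomials of degree at most $j$ among
\begin{equation}\label{EQ:mon}
x^lz^{i-1},\qquad 1\le i\le a,\quad 0\le l<\alpha_i.
\end{equation}
The functions $H_\alpha$ are the Hilbert functions of finite subschemes of $\PP^2$. We consider the sequences $\bh(\alpha,\beta,\gamma;s)=(1,3,h_2,\dots,h_{s-1},2)$ given by
\begin{equation}\label{EQ:H}
h_j=\min\{H_\gamma(j),\ H_\alpha(s-j)+H_\beta(s-j)\}.
\end{equation}

In Section 2, we fix the parameters in \eqref{EQ:H} and attach a vector bundle of rank $3$ on a plane curve to each level algebra with such an $h$-vector. In Section 3, we prove that, after scaling, every Littlewood--Richardson triple is the triple of Jordan types of three complete intersections $(f,g)$, $(f,h)$, $(f,gh)$ in two variables (see Theorem~\ref{T:ci}).

In Section 4, we prove our main result (see Theorem~\ref{T:horn}). For every $r\ge 2$ there is an $N$ such that the explicit sequences $\bh_N(\lambda,\mu,\nu)$ of the form \eqref{EQ:H}, indexed by partitions with at most $r$ parts and $|\nu|=|\lambda|+|\mu|$, satisfy
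$$
\bh_N(\lambda,\mu,\nu)\text{ is level}\quad\Longleftrightarrow\quad c^\nu_{\lambda\mu}\ne0 .
$$
We do not classify all level sequences of type $2$. The theorem shows that any classification must include Horn's inequalities for the eigenvalues of a sum of Hermitian matrices of every size. The same is true if one considers only algebras with the WLP.

Finally, in Section 5, we show that for sets of points the Hermitian matrices must be diagonal (see Theorem~\ref{T:points}). Hence no criterion that can be checked in polynomial time, as Stanley's can, exists for level sets of points of type $2$ unless $\mathrm P=\mathrm{NP}$ (see Corollary~\ref{C:np}). We also prove that the two classes in Question~\ref{Q:main} are different (see Theorem~\ref{T:ex}).

\section{Some Preliminary Results}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$ and let $\Delta_m=\{v\in\mathbb Z_{\ge0}^3 \mid v_1+v_2+v_3=m\}$. A {\em hive} is a function $F:\Delta_m\to\mathbb Z$ such that
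\begin{equation}\label{EQ:hive}
F(q+e_i+e_j)+F(q+e_i+e_k)\ \ge\ F(q+2e_i)+F(q+e_j+e_k)
\end{equation}
whenever $q\in\Delta_{m-2}$ and $\{i,j,k\}=\{1,2,3\}$. It has {\em boundary} $(\lambda,\mu,\nu)$ if its successive increments are the entries of $\lambda$ along the side from $me_1$ to $me_2$, those of $\mu$ from $me_2$ to $me_3$, and those of $\nu$ from $me_1$ to $me_3$. These three sequences are then weakly decreasing.

\begin{thm}[\cite{Kly}, \cite{KT}; see also \cite{Bu}, \cite{Fu}]\label{T:KT}
Let $\lambda,\mu,\nu\in\mathbb Z^m$ be weakly decreasing with $|\nu|=|\lambda|+|\mu|$. The following are equivalent.
\begin{enumerate}
\item[(a)] The Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$ for $GL_m$ is nonzero.
\item[(b)] There is a hive with boundary $(\lambda,\mu,\nu)$.
\item[(c)] There are Hermitian matrices $P,Q$ such that $P$, $Q$, $P+Q$ have eigenvalues $\lambda,\mu,\nu$.
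\item[(d)] Horn's inequalities $\sum_{k\in K}\nu_k\le\sum_{i\in I}\lambda_i+\sum_{j\in J}\mu_j$ hold. Here $(I,J,K)$ runs over a certain list, depending only on $m$, of triples of subsets of $\{1,\dots,m\}$.
\end{enumerate}
\end{thm}

Let $\lambda'$ be the conjugate of a partition $\lambda$, and let $\lambda^{[N]}=(N\lambda')'$ be the partition obtained by repeating each part of $\lambda$ exactly $N$ times. Since $c^{\nu'}_{\lambda'\mu'}=c^\nu_{\lambda\mu}$ and condition (d) is homogeneous, we have
\begin{equation}\label{EQ:rep}
c^{\nu^{[N]}}_{\lambda^{[N]}\mu^{[N]}}\ne0\quad\Longleftrightarrow\quad c^\nu_{\lambda\mu}\ne0 .
\end{equation}

\begin{defn}\label{D:seq}
(a) A triple $(\alpha,\beta,\gamma)$ of partitions, each with exactly $a\ge2$ positive parts, is {\em separated} if $|\gamma|=|\alpha|+|\beta|$ and consecutive parts of each partition differ by at least $3$. If moreover $\alpha_a>\beta_1$ and $s\ge\alpha_1+\gamma_1$, we call $(\alpha,\beta,\gamma;s)$ {\em admissible}. We always write $n=s+3-a$.

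(b) For a separated triple $(\lambda,\mu,\nu)$, put
$$
w=2a+\max\{\lambda_1,\mu_1,\nu_1\},\qquad u=10aw,\qquad n=(a+3)u,\qquad s=n+a-3 .
$$
Then $(\lambda+u,\mu,\nu+u;s)$ is admissible, where $u$ is added to every part. We denote the corresponding sequence \eqref{EQ:H} by $\bh(\lambda,\mu,\nu)$.

(c) Let $r\ge2$ and let $\lambda,\mu,\nu$ be any partitions with at most $r$ parts and $|\nu|=|\lambda|+|\mu|$, padded with zeros to length $r$. For $N\ge1$, put $a=rN$, $M=9a^2$, $\delta=(a,a-1,\dots,1)$, and
$$
\bh_N(\lambda,\mu,\nu)=\bh\big(M\lambda^{[N]}+3\delta,\ M\mu^{[N]}+3\delta,\ M\nu^{[N]}+6\delta\big).
$$
\end{defn}

The {\em drops} of an admissible quadruple are the $3a$ integers
\begin{equation}\label{EQ:drops}
\gamma_i+i-1,\qquad n-\alpha_i+a-i,\qquad n-\beta_i+a-i\qquad(1\le i\le a),
\end{equation}
which we call the first, second and third {\em group}. Each group lies below the next, any two drops differ by at least $2$, and all drops lie in $[a,n-1]$.

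\begin{lem}\label{L:series}
If $(\alpha,\beta,\gamma;s)$ is admissible, then the sequence \eqref{EQ:H} satisfies
$$
(1-t)^2\sum_j h_jt^j=(1+2t^n)(1+t+\cdots+t^{a-1})-\sum_{d\text{ a drop}}t^d .
$$
In particular, $a$ is the least $j$ with $h_j<\dim R_j$.
\end{lem}

\begin{proof}
The first term in \eqref{EQ:H} equals $|\gamma|$ for $j\ge\gamma_1-1$, and the second equals $|\gamma|$ for $j\le s-\alpha_1+1$. Hence $h_j=H_\gamma(j)+H_\alpha(s-j)+H_\beta(s-j)-|\gamma|$ for all $j\in\mathbb Z$. The second difference of $H_\gamma$ has generating function $\sum_i(t^{i-1}-t^{\gamma_i+i-1})$. The second difference of $j\mapsto H_\alpha(s-j)$ at $j$ is that of $H_\alpha$ at $s+2-j$, and likewise for $\beta$. The formula follows.
\end{proof}

A coherent sheaf on a curve is {\em pure} if it has no nonzero subsheaf of finite length. A subsheaf of a pure sheaf is {\em saturated} if the quotient is pure; it is then determined by its generic stalks. The next lemma applies an idea from the theory of the numerical character \cite{GP}, namely that a gap splits the curve, to a Cohen--Macaulay approximation in the sense of \cite{AB}.

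\begin{lem}\label{L:bundle}
Let $(\alpha,\beta,\gamma;s)$ be admissible, let $A=R/I$ be level with $h$-vector $\bh(\alpha,\beta,\gamma;s)$, and let $0\ne f\in I_a$. Then the curve $C=\{f=0\}$ is supported on lines, and the drops can be distributed among these lines as follows. A line $\ell$ of multiplicity $m$ in $C$ receives $3m$ drops $d_1<\cdots<d_{3m}$, and the multiple line $m\ell$ carries a vector bundle $\cW$ of rank $3$ with $\deg\cW|_\ell=-2n$ and a filtration $0=\cY_0\subset\cdots\subset\cY_{3m}=\cW$ such that
$$
\cY_i/\cY_{i-1}\cong\OO_\ell(-d_i'),\qquad d_i-(a-m)\le d'_i\le d_i .
$$
\end{lem}

\begin{proof}
Let $B=R/(f)$ and $J=I/(f)$. Since $A$ is level of type $2$, the module $\Ext^1_B(J,B)\cong\Ext^2_B(A,B)\cong\omega_A(3-a)$ is generated by two elements of degree $-n$. They define a graded extension
\begin{equation}\label{EQ:ext}
0\to B(-n)^2\to X\to J\to0
\end{equation}
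with $\Ext^1_B(X,B)=0$. Also $\Ext^2_B(X,B)\cong\Ext^3_B(A,B)=0$. As $B$ is Gorenstein of dimension $2$, the module $X$ is maximal Cohen--Macaulay.

Choose coordinates in which $f$ is monic in $z$. Then $X$ is free over $\kk[x,y]$, and by Lemma~\ref{L:series} it has a basis $\xi_1,\dots,\xi_{3a}$ whose degrees are the drops in increasing order. Since $\deg(z\xi_k)<\deg\xi_{k+1}$, the $\kk[x,y]$-span $X_k$ of $\xi_1,\dots,\xi_k$ is an $R$-submodule. The quotient $X_k/X_{k-1}$ is the coordinate ring of a line $\ell_k$, generated in degree $\deg\xi_k$. We assign this drop to $\ell_k$.

By \eqref{EQ:ext}, the sheaf $\cX$ of $X$ is an extension of $\OO_C$ by $\OO_C(-n)^2$, so it is locally free of rank $3$. Comparing generic lengths, we see that $C$ is supported on the lines $\ell_k$ and that a line $\ell$ of multiplicity $m$ occurs $3m$ times. Put $\cW=\cX|_{m\ell}$, so that $\deg\cW|_\ell=-2n$. Let $\cW_k$ be the saturation of the image of $\cX_k$ in $\cW$. The sheaves $\cX$ and $\cW$ have the same stalk at the generic point of $\ell$. Therefore the pure sheaf $\cW_k/\cW_{k-1}$ is zero if $\ell_k\ne\ell$, and is a line bundle $\OO_\ell(-d')$ if $\ell_k=\ell$. The distinct $\cW_k$ form our filtration.

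Let $\ell_k=\ell$ and $d=\deg\xi_k$. The nonzero map $\cX_k/\cX_{k-1}\to\cW_k/\cW_{k-1}$ gives $d'\le d$. Multiplication by the equation of $C-m\ell$ defines a map $\cW(m-a)\to\cX$ which is an isomorphism at the generic point of $\ell$. It carries each $\cW_j(m-a)$ into $\cX_j$, because $\cX/\cX_j$ is pure. Thus we get a nonzero map $\OO_\ell(-d'+m-a)\to\OO_\ell(-d)$, and so $d'\ge d-(a-m)$.
\end{proof}

\section{Littlewood--Richardson Triples and Complete Intersections in Two Variables}

The {\em Jordan type} of the $\kk[[z]]$-module $\bigoplus_i\kk[[z]]/(z^{\lambda_i})$ is the partition $\lambda$. By the theorem of Green and Klein \cite{Kl}, $c^\nu_{\lambda\mu}\ne0$ if and only if some module of Jordan type $\nu$ has a submodule of Jordan type $\mu$ with quotient of Jordan type $\lambda$. To construct algebras, we need the three modules to become cyclic after adjoining a single variable.

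\begin{thm}\label{T:ci}
Let $\lambda,\mu,\nu$ be partitions with at most $m$ parts such that $c^\nu_{\lambda\mu}\ne0$, and let $S=\kk[[z]][x]$. There is an $N_0\ge1$ with the following property. For every positive multiple $N$ of $N_0$, there are $f,g,h\in S$, with $f$ monic of degree $m$ in $x$, such that
$$
S/(f,g),\qquad S/(f,h),\qquad S/(f,gh)
$$
have finite length and Jordan types $N\lambda$, $N\mu$, $N\nu$, respectively.
\end{thm}

We first fix some notation. In this section $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. For nonzero scalars $\tau_v$ $(v\in\Delta_m)$, put
$$
\rho_{q,i}=\frac{\tau_{q+2e_i}\,\tau_{q+e_j+e_k}}{\tau_{q+e_i+e_j}\,\tau_{q+e_i+e_k}}\quad(q\in\Delta_{m-2}),\qquad W=\sum_{q,i}\rho_{q,i},
$$
and set $\rho_{q,i}=0$ if $q\notin\Delta_{m-2}$. A point $v\in\Delta_m$ is {\em interior} if all its coordinates are positive.

The function $W$ is the potential of Goncharov and Shen \cite{GS}, and the relations \eqref{EQ:rel} below are the three-term relations for a triple of flags used by Fock and Goncharov \cite{FG}. Positive critical points over Puiseux series were studied by Judd and Rietsch \cite{JR}. The passage from a critical point to a tridiagonal matrix is modelled on Givental's work on the Toda lattice \cite{Gi}. We shall prove what we need directly.

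Let $\mathbb K$ be the field of Puiseux series in $\epsilon$ with real algebraic coefficients. It is real closed, with $\epsilon$ a positive infinitesimal. By Theorem~\ref{T:KT}, we may fix a hive $F$ with boundary $(\lambda,\mu,\nu)$.

\begin{lem}\label{L:crit}
There are positive elements $\tau_v\in\mathbb K$ such that $\tau_v=\epsilon^{-F(v)}$ if $v$ is not interior, $\partial W/\partial\tau_v=0$ if $v$ is interior, and every $\rho_{q,i}$ has nonnegative order in $\epsilon$.
\end{lem}

\begin{proof}
First work over $\mathbb R$, with arbitrary fixed positive values of $\tau$ on the boundary. If $W\le c$, then $G=-\log\tau$ satisfies \eqref{EQ:hive} up to the error $\log c$. For any ordering of the three indices, this reads
$$
G(q+e_j+e_k)-G(q+e_i+e_k)\le G(q+e_i+e_j)-G(q+2e_i)+\log c .
$$
So the increment of $G$ along a directed edge exceeds the increment along a parallel edge, one step closer to the parallel side of $\Delta_m$, by at most $\log c$. Hence all increments are bounded, and so is $G$. It follows that $W$, as a function of the positive interior variables, attains its minimum, and its partial derivatives vanish there.

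This is a first-order statement, so it also holds over $\mathbb K$ by Tarski's transfer principle. Take a minimum point for the boundary values $\epsilon^{-F(v)}$. At the point $\tau=\epsilon^{-F}$ we have $\rho_{q,i}\le1$ by \eqref{EQ:hive}. At the minimum point we therefore have $0<\rho_{q,i}\le W\le3|\Delta_{m-2}|$, and so $\rho_{q,i}$ has nonnegative order.
\end{proof}

Choose $N_0$ so that all $\tau_v$ are Laurent series in $\epsilon^{1/N_0}$. For a multiple $N$ of $N_0$, put $z=\epsilon^{1/N}$. After embedding the algebraic numbers in $\kk$, we have $\tau_v\in\kk((z))$ and $\rho_{q,i}\in\kk[[z]]$. Let $\widetilde V$ be the $\kk((z))$-vector space with basis $\varphi_p$ $(p\in\Delta_{m-1})$, and let $V$ be its quotient by the span of
\begin{equation}\label{EQ:rel}
r_q=\tau_{q+e_2+e_3}\varphi_{q+e_1}+\tau_{q+e_3+e_1}\varphi_{q+e_2}+\tau_{q+e_1+e_2}\varphi_{q+e_3}\qquad(q\in\Delta_{m-2}).
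\end{equation}
Define operators $\Phi_1,\Phi_2,\Phi_3$ on $\widetilde V$ by
$$
\Phi_i\varphi_p=\frac{\tau_{p+e_i}}{\tau_{p+e_j}}\,\varphi_{p-e_i+e_j}\quad\text{if }p_i>0,\qquad \Phi_i\varphi_p=0\quad\text{if }p_i=0 .
$$

\begin{lem}\label{L:op}
There are $y_p\in\kk[[z]]$ such that $\Phi\varphi_p=y_p\varphi_p+(\Phi_1+\Phi_2+\Phi_3)\varphi_p$ defines an operator on $V$.
\end{lem}

\begin{proof}
Fix $q\in\Delta_{m-2}$ and $i$. Write $\tau_{ij}$ for $\tau_{q+e_i+e_j}$, and so on, and put $q'=q-e_i+e_j$. If $q_i>0$, then
\begin{align*}
\Phi_ir_q&=\frac{\tau_{jk}\tau_{ii}}{\tau_{ij}}\varphi_{q+e_j}+\frac{\tau_{ik}\tau_{ij}}{\tau_{jj}}\varphi_{q'+e_j}+\frac{\tau_{ij}\tau_{ik}}{\tau_{jk}}\varphi_{q'+e_k},\\
r_{q'}&=\tau_{q'+e_j+e_k}\varphi_{q+e_j}+\tau_{jk}\varphi_{q'+e_j}+\tau_{jj}\varphi_{q'+e_k}.
\end{align*}
Subtract $\tau_{ij}\tau_{ik}/(\tau_{jj}\tau_{jk})$ times the second line from the first. This shows that the image of $\Phi_ir_q$ in $V$ is
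$$
\omega(q,j)\,\tau_{ik}\varphi_{q+e_j},\qquad\text{where}\qquad\omega(q,j)=\rho_{q,i}-\rho_{q-e_i+e_j,i}.
$$
The same formula holds if $q_i=0$, since then $\Phi_ir_q$ consists of its first term and $\rho_{q',i}=0$. Now $\tau_{ik}\varphi_{q+e_j}$ is the $j$-th term of $r_q$. Hence it suffices to find $y_p,y'_q\in\kk[[z]]$ with
\begin{equation}\label{EQ:pot}
y'_q-y_{q+e_j}=\omega(q,j)\qquad\text{for all $q$ and $j$}.
\end{equation}

Consider the graph on $\Delta_{m-2}\sqcup\Delta_{m-1}$ with edges $\{q,q+e_j\}$. It is a connected piece of the hexagonal lattice. Its bounded faces correspond to the interior points $v\in\Delta_m$, and the face at $v$ has the six vertices $v-e_i$ and $v-e_i-e_j$. The system \eqref{EQ:pot} is solvable in $\kk[[z]]$ as soon as the alternating sum of $\omega$ around each face is zero. At $v$ this sum is
\begin{multline*}
\sum_{i=1}^3\big(\omega(v-e_i-e_j,j)-\omega(v-e_i-e_j,i)\big)\\
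=\sum_{i=1}^3\big(\rho_{v-e_i-e_j,i}+\rho_{v-e_j-e_k,k}-\rho_{v-2e_i,i}-\rho_{v-e_i-e_j,k}\big).
\end{multline*}
The terms with a plus sign are the terms of $W$ with $\tau_v$ in the denominator, and those with a minus sign are the terms with $\tau_v$ in the numerator. So the sum equals $-\tau_v\,\partial W/\partial\tau_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ci}]
Make $V$ an $S$-module by letting $x$ act as $\Phi$, and put
$$
\Lambda_i=S\cdot\varphi_{(m-1)e_i}/\tau_{me_i}\qquad(i=1,2,3).
$$
Fix $i$, and write $t_l=\tau_{le_i+(m-l)e_j}$ for $0\le l\le m$ and $\psi_l=\varphi_{le_i+(m-1-l)e_j}$ for $0\le l<m$. Using \eqref{EQ:rel} to lower the $k$-th coordinate, we see that the $\psi_l$ span $V$. Since $\dim V\ge|\Delta_{m-1}|-|\Delta_{m-2}|=m$, they form a basis.

Let $\psi_l=\varphi_p$. We have $\Phi_k\varphi_p=0$ and $\Phi_i\varphi_p=(t_{l+1}/t_l)\psi_{l-1}$. The relation $r_{p-e_j}$ gives $\Phi_j\varphi_p=-\rho_{p-e_j,j}\psi_l-(t_l/t_{l+1})\psi_{l+1}$ in $V$. Here and below, terms with an index out of range are omitted. Put $\xi_l=\psi_l/t_{l+1}$ and $\eta_l=\psi_l/t_l$. For suitable $b_l\in\kk[[z]]$ we obtain
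$$
\Phi\xi_l=b_l\xi_l+\xi_{l-1}-\frac{t_lt_{l+2}}{t_{l+1}^2}\,\xi_{l+1},\qquad
\Phi\eta_l=b_l\eta_l+\frac{t_{l-1}t_{l+1}}{t_l^2}\,\eta_{l-1}-\eta_{l+1}.
$$
All coefficients lie in $\kk[[z]]$, because $F$ is concave along each side. Hence the $\kk[[z]]$-span of the $\xi_l$ is an $S$-module generated by $\xi_{m-1}$, and so it equals $\Lambda_i$. Likewise, the span of the $\eta_l$ is generated by $\eta_0$ and equals $\Lambda_j$.

Now $\eta_l=(t_{l+1}/t_l)\xi_l$, and the orders in $z$ of the ratios $t_{l+1}/t_l$ are $N$ times the increments of $F$ from $me_i$ to $me_j$. Taking $i=1,2,3$, we find that $\Lambda_1\supset\Lambda_2\supset\Lambda_3$, and that $\Lambda_1/\Lambda_2$, $\Lambda_2/\Lambda_3$, $\Lambda_1/\Lambda_3$ have Jordan types $N\lambda$, $N\mu$, $N\nu$. Each $\Lambda_i$ is a cyclic $S$-module which is free of rank $m$ over $\kk[[z]]$. It is therefore isomorphic to $S/(f)$, where $f$ is the characteristic polynomial of $\Phi$. It remains to choose $g,h\in S$ with $\Lambda_2=g\Lambda_1$ and $\Lambda_3=h\Lambda_2$.
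\end{proof}

\section{Level O-sequences of Type 2 and Horn's Inequalities}

In this section we prove the main theorem.

\begin{thm}\label{T:horn}
For every $r\ge2$ there is an $N\ge1$ with the following property. For all partitions $\lambda,\mu,\nu$ with at most $r$ parts and $|\nu|=|\lambda|+|\mu|$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bh_N(\lambda,\mu,\nu)$ is level.
\item[(b)] $\bh_N(\lambda,\mu,\nu)$ is the $h$-vector of a level algebra with the WLP.
\item[(c)] $c^\nu_{\lambda\mu}\ne0$.
\end{enumerate}
Every positive multiple of $N$ has the same property, and {\rm(a)} implies {\rm(c)} for all $N\ge1$.
\end{thm}

We need two propositions, of which the first constructs level algebras. If $z$ acts nilpotently on a finite-dimensional vector space $T$, the {\em layers} of $T$ are the numbers $\dim z^{i-1}T/z^iT$ for $i\ge1$. They form the conjugate of the Jordan type. We call a triple of partitions $(\alpha,\beta,\gamma)$ {\em realizable} if there are a finite-dimensional Gorenstein quotient $T$ of $\kk[x,z]$, not necessarily local, in which $z$ is nilpotent, and an element $g\in T$, such that $T/gT$, $gT$, $T$ have layers $\alpha,\beta,\gamma$.

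A sum of realizable triples is realizable: translate $x$ to make the supports disjoint, and take the product of the algebras. Taking $T=\kk[z]/(z^i)$ with $g=0$ or $g=1$, and forming sums, we see that $(\kappa,0,\kappa)$ and $(0,\kappa,\kappa)$ are realizable for every partition $\kappa$.

\begin{prop}\label{P:constr}
If $(\alpha,\beta,\gamma;s)$ is admissible and $(\alpha,\beta,\gamma)$ is realizable, then $\bh(\alpha,\beta,\gamma;s)$ is the $h$-vector of a level algebra with the WLP.
\end{prop}

\begin{proof}
Let $T_{\le j}$ be the image in $T$ of the polynomials of degree at most $j$. Each $z^{i-1}T/z^iT$ is a cyclic $\kk[x]$-module, so the monomials \eqref{EQ:mon} for $\gamma$ form a basis of $T$. In this basis, $x^{\gamma_i}z^{i-1}$ involves only monomials divisible by $z^{i-1}$. These have degree less than $\gamma_i+i-1$, because $\gamma$ is strictly decreasing. Also $z^a=0$. By induction on the degree, $\dim T_{\le j}=H_\gamma(j)$. The same argument applies to $T/gT$ and to $gT\cong T/(0:g)$.

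Put $U_d=T_{\le d}+gT_{\le d}$. We claim that $U_d\cap gT=gT_{\le d}$. If $d\ge\beta_1-1$, then $gT_{\le d}=gT$ and the claim is clear. Otherwise $d<\alpha_a$, so the monomials of degree at most $d$ not divisible by $z^a$ are independent in $T/gT$. Then $T_{\le d}\cap gT=0$, and the claim follows again. Therefore
$$
\dim U_d=H_\alpha(d)+H_\beta(d).
$$

Since $T$ is Gorenstein, there is a linear form $\phi$ on $T$ such that the pairing $(b,b')\mapsto\phi(bb')$ is nondegenerate. For $p\in R$, let $\bar p\in T$ be the class of $p(x,1,z)$. Define
$$
I_j=\{p\in R_j\mid\phi(\bar p\,U_{s-j})=0\}\quad(0\le j\le s),\qquad I_j=R_j\quad(j>s).
$$
Since $T_{\le1}U_d$ spans $U_{d+1}$ for $d\ge0$, a form $p$ of degree $j<s$ lies in $I$ if and only if $R_1p\subset I$. Thus $I$ is an ideal and $A=R/I$ is level.

If $j\le s-\alpha_1+1$, then $U_{s-j}=T$ and $A_j\cong T_{\le j}$. If $\gamma_1-1\le j\le s$, then $T_{\le j}=T$ and $A_j\cong U_{s-j}^*$. These ranges overlap, so the $h$-vector of $A$ is \eqref{EQ:H}. Multiplication by $y$ is an inclusion in the first range and the dual of an inclusion in the second. Hence $A$ has the WLP.
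\end{proof}

The second proposition goes in the opposite direction. Its last step resembles Kamnitzer's construction of hives from configurations of lattices \cite{Ka}.

\begin{prop}\label{P:nec}
Let $(\lambda,\mu,\nu)$ be a separated triple with $a$ parts, let $R/I$ be level with $h$-vector $\bh(\lambda,\mu,\nu)$, and let $0\ne f\in I_a$. Then there are Hermitian $a\times a$ matrices $P,Q$ such that the eigenvalues of $P$, $Q$, $P+Q$ are integers which, in decreasing order, differ from $\lambda_i$, $\mu_i$, $\nu_i$, respectively, by less than $a$. If $f$ is squarefree, then $P$ and $Q$ can be taken diagonal.
\end{prop}

\begin{proof}
Fix a line $\ell$ of multiplicity $m$ in $\{f=0\}$, and use the notation of Lemma~\ref{L:bundle}. We may assume that $\ell=\{z=0\}$. Let $\cV=\cW|_\ell$, so that $z^i\cW/z^{i+1}\cW\cong\cV(-i)$ for $0\le i<m$. For a coherent sheaf on $m\ell$, let $\deg$ be its Euler characteristic minus its generic length. This function is additive, and $\deg\OO_\ell(d)=d$. Put
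$$
(c_1,c_2,c_3)=(u,\ n-u,\ n),\qquad\text{so that}\qquad c_1+c_2+c_3=2n .
$$
By \eqref{EQ:drops}, if $d_i$ belongs to the $j$-th group, then $|d'_i-c_j|\le w$.

\medskip\noindent{\em Step 1. The line $\ell$ receives exactly $m$ drops from each group.}
Suppose that it receives $m_j$ from the $j$-th group. Since $\sum d'_i=-\deg\cW=2nm+3\binom m2$, the number
$$
\sum_jm_jc_j-2nm=\big((m_3-m)-(a+1)(m_1-m)\big)u
$$
has absolute value at most $3mw+3\binom m2<u$. So it is zero. As $|m_3-m|\le a$, we get $m_1=m_2=m_3=m$.

\medskip\noindent{\em Step 2. The generic stalk of $\cW$ has a basis $g_1,g_2,g_3$ such that the generic stalks of $\cY_m$ and $\cY_{2m}$ are $\langle g_1\rangle$ and $\langle g_1,g_2\rangle$.}
Write $\cV=\bigoplus\OO_\ell(-b_j)$ with $b_1\le b_2\le b_3$. The sheaf $\cY_1$ is killed by $z$, so it lies in $z^{m-1}\cW\cong\cV(1-m)$. This gives $b_1+m-1\le d_1'$. Conversely, the subsheaf $\OO_\ell(1-m-b_1)$ of $\cW$ has a nonzero map to some $\cY_i/\cY_{i-1}$, so $b_1+m-1\ge\min d'_i$. Thus $|b_1-c_1|\le2w$. In the same way, $\cW/\cY_{3m-1}$ is a quotient of $\cV$ and $\OO_\ell(-b_3)$ is a quotient of $\cW$, so $d'_{3m}\le b_3\le\max d'_i$. Thus $|b_3-c_3|\le w$. Since $\sum b_j=2n$, we also have $|b_2-c_2|\le3w$.

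Let $j\in\{1,2\}$. The filtration $z^i\cW$ induces a filtration of $\cY_{jm}$ whose quotients are subsheaves of the $\cV(-i)$, say of ranks $r_i$, with $\sum r_i=jm$. Hence
$$
m(c_1+\cdots+c_j)+jmw\ \ge\ -\deg\cY_{jm}\ \ge\ \sum_i(b_1+\cdots+b_{r_i})\ \ge\ \sum_i(c_1+\cdots+c_{r_i})-3jmw .
$$
If some $r_i$ exceeded $j$, then by convexity the last sum would be at least $m(c_1+\cdots+c_j)+c_{j+1}-c_j$. This would give $u\le c_{j+1}-c_j\le8aw$, which is false. So every $r_i$ equals $j$. Since $r_0=j$, the generic stalk of $\cY_{jm}$ contains a free direct summand of rank $j$ of the generic stalk of $\cW$. By length it equals this summand, and the assertion follows.

\medskip\noindent{\em Step 3. Construction of a hive.}
For $p\in\{0,\dots,m\}^3$, let $\cN(p)$ be the saturated subsheaf of $\cW$ with generic stalk $\langle z^{p_1}g_1,z^{p_2}g_2,z^{p_3}g_3\rangle$, and put
$$
D(p)=\deg\cN(p)-\binom{p_1}2-\binom{p_2}2-\binom{p_3}2 .
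$$
We have $\cN(p)\cap\cN(p')=\cN(\max(p,p'))$, while $\cN(p)+\cN(p')$ has finite colength in $\cN(\min(p,p'))$. Hence, for $i\ne k$,
\begin{equation}\label{EQ:super}
D(p)+D(p-e_i-e_k)\ge D(p-e_i)+D(p-e_k).
\end{equation}
Let $\one=(1,1,1)$. If all $p_i<m$, then multiplication by $z$ gives an exact sequence
$$
0\to\cV(-m)\to\cN(p)(-1)\to\cN(p+\one)\to0 .
$$
Indeed, $\cN(p+\one)$ lies in the saturated subsheaf $z\cW$, and its preimage in $\cW(-1)$ is saturated with the required generic stalk. The generic length of $\cN(p)$ is $3m-|p|$, and $\deg\cV(-m)=-2n-3m$. So $\deg\cN(p+\one)=\deg\cN(p)+|p|+2n$, that is,
\begin{equation}\label{EQ:shift}
D(p+\one)=D(p)+2n .
\end{equation}

For $v\in\Delta_m$, put $p(v)=(v_1,v_1+v_2,m)$ and $F(v)=D(p(v))$. Adding $e_2-e_1$, $e_3-e_2$, $e_1-e_3$ to $v$ changes $p(v)$ by $-e_1$, $-e_2$, $\one-e_3$, respectively. Let $(i,j,k)$ be a cyclic permutation and $q\in\Delta_{m-2}$. Then \eqref{EQ:super} at $p=p(q+e_i+e_k)$ is the inequality \eqref{EQ:hive}. If $3\in\{i,k\}$, one term on each side has to be shifted by $\one$, and the two shifts cancel by \eqref{EQ:shift}. Thus $F$ is a hive.

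The submodules of a cyclic module over the generic local ring of $m\ell$ form a chain. So, by Step 2, the $\cY_i$ are the sheaves $\cN(l,m,m)$, $\cN(0,l,m)$, $\cN(0,0,l)$ for $0\le l\le m$. Passing from $\cY_{i-1}$ to $\cY_i$ changes $D$ by an integer $-d''_i$ with $d'_i-(m-1)\le d''_i\le d'_i$. Hence
\begin{equation}\label{EQ:err}
d_i-(a-1)\le d''_i\le d_i .
\end{equation}
The increments of $F$ from $me_1$ to $me_2$ are the numbers $-d''_i$ of the first group, and those from $me_2$ to $me_3$ are the numbers $-d''_i$ of the second group. Since $D(l,l,m)=D(0,0,m-l)+2nl$, the increments from $me_1$ to $me_3$ are the numbers $d''_i-2n$ of the third group. By Theorem~\ref{T:KT}, there are Hermitian $m\times m$ matrices $P_1,P_2,P_3$ with $P_1+P_2+P_3=2n$ such that the eigenvalues of $P_j$ are the $d''_i$ of the $j$-th group.

\medskip
Now form the direct sums of these matrices over all lines $\ell$, and denote them again by $P_j$. Put $P=n-u-P_2$ and $Q=n-P_3$, so that $P+Q=P_1-u$. By \eqref{EQ:drops} and \eqref{EQ:err}, the eigenvalues of $P$, $Q$, $P+Q$ in some order differ from $\lambda_i,\mu_i,\nu_i$ by less than $a$, and sorting them preserves this bound. If $f$ is squarefree, all blocks have size $1$.
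\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:horn}]
Clearly (b) implies (a). Assume (a) for some $N$, and let $a$, $M$, $\delta$ be as in Definition~\ref{D:seq}~(c). Apply Proposition~\ref{P:nec} to the separated triple which defines $\bh_N(\lambda,\mu,\nu)$. The resulting eigenvalues satisfy Horn's inequalities. For each triple $(I,J,K)$ in Horn's list we therefore get
$$
M\Big(\sum_{k\in K}\nu^{[N]}_k-\sum_{i\in I}\lambda^{[N]}_i-\sum_{j\in J}\mu^{[N]}_j\Big)<3a^2+6|\delta|\le9a^2=M .
$$
The integer in parentheses is thus at most $0$. So (c) follows from Theorem~\ref{T:KT} and \eqref{EQ:rep}.

It remains to choose $N$ so that (c) implies (b). By Theorem~\ref{T:KT}~(d) and Gordan's lemma, the triples of partitions with at most $r$ parts and $c^\nu_{\lambda\mu}\ne0$ form a finitely generated semigroup. Apply Theorem~\ref{T:ci} to the conjugate $(\lambda',\mu',\nu')$ of each generator, and let $N$ be any common multiple of the resulting numbers $N_0$. The algebra $T=S/(f,gh)$ is a finite-dimensional quotient of $\kk[x,z]$, and it is Gorenstein since it is a complete intersection. Moreover, $T/gT=S/(f,g)$ and $gT\cong S/(f,h)$. Hence $(\lambda^{[N]},\mu^{[N]},\nu^{[N]})$ is realizable for each generator, and so for each triple satisfying (c).

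Multiply such a triple by $M$, and add $(3\delta+u,\,0,\,3\delta+u)$ and $(0,\,3\delta,\,3\delta)$. The result is realizable, and Proposition~\ref{P:constr} gives (b).
\end{proof}

\section{The $h$-vectors of Level Sets of Points in $\PP^3$}

The algebras of Proposition~\ref{P:constr} satisfy $z^a=0$. For a set of points, a form of least degree in the ideal is squarefree, and this changes the answer.

\begin{thm}\label{T:points}
Let $\lambda,\mu,\nu$ be partitions, each with exactly $a\ge2$ positive parts, all distinct, and with $|\nu|=|\lambda|+|\mu|$. Let $M=9a^2$. Then $\bh(M\lambda,M\mu,M\nu)$ is the $h$-vector of a level set of points in $\PP^3$ if and only if there are permutations $\sigma,\sigma'$ such that
\begin{equation}\label{EQ:match}
\nu_i=\lambda_{\sigma(i)}+\mu_{\sigma'(i)}\qquad(1\le i\le a).
\end{equation}
\end{thm}

\begin{lem}\label{L:sqfree}
Let $Z\subset\PP^3$ be a level set of points whose ideal has initial degree $a$. Then a general Artinian reduction of $Z$ is a level algebra $R/I$ such that $I_a$ contains a nonzero squarefree form.
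\end{lem}

\begin{proof}
Since $I_Z$ is radical, a nonzero form of least degree in $I_Z$ is squarefree. By Bertini's theorem, so is its restriction to a general plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:points}]
Suppose that such a set of points exists. By Lemma~\ref{L:sqfree} and Proposition~\ref{P:nec}, there are permutations with $M|\nu_i-\lambda_{\sigma(i)}-\mu_{\sigma'(i)}|<3a$ for all $i$. This gives \eqref{EQ:match}.

Conversely, assume \eqref{EQ:match}. With $u$ and $n$ as in Definition~\ref{D:seq}~(b), put
$$
b^1_i=u+M\nu_i,\qquad b^2_i=n-u-M\lambda_{\sigma(i)},\qquad b^3_i=n-M\mu_{\sigma'(i)},
$$
so that $b_i^1+b_i^2+b_i^3=2n$. Let $\Pi_1,\dots,\Pi_a$ be general planes in $\PP^3$, let $\Sigma$ be their union, and let $B$ be its coordinate ring. Put $\ell_{ik}=\Pi_i\cap\Pi_k$, and fix a general linear form $x_0$. We shall construct a sequence like \eqref{EQ:ext} over $B$.

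\medskip\noindent{\em Step 1. Gluing functions.}
For $j=1,2,3$ and $i\ne k$, we choose a homogeneous rational function $q^j_{ik}$ of degree $b^j_k-b^j_i$ on $\ell_{ik}$, with $q^j_{ki}=1/q^j_{ik}$, such that:
\begin{enumerate}
\item[(i)] $q^j_{ik}$ is a polynomial if its degree is positive, and $q^1_{ik}q^2_{ik}q^3_{ik}=1$;
\item[(ii)] at each triple point of $\Sigma$ on $\ell_{ik}$, the function $q^j_{ik}$ agrees with the power of $x_0$ of the same degree;
\item[(iii)] at each point where one of the three functions has a zero or a pole, one has a simple zero, one has a simple pole, and the third has neither.
\end{enumerate}
We call the points in (iii) {\em special}. To make this choice, note that the three degrees are nonzero multiples of $M$ with sum zero. After exchanging $i$ and $k$ if necessary, two of them are positive. For each of these two degrees $d$, take $x_0^d+\pi G$, where $\pi$ is the equation of the $a-2$ triple points on $\ell_{ik}$ and $G$ is a general form of degree $d-a+2$. By Bertini's theorem, these two forms are squarefree and coprime. Let the third function be the inverse of their product.

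\medskip\noindent{\em Step 2. Three Cohen--Macaulay modules.}
Let $L^j$ be the graded $B$-module whose elements of degree $d$ are the tuples $(f_1,\dots,f_a)$, with $f_i$ a form of degree $d-b^j_i$ on $\Pi_i$, such that
$$
f_i=q^j_{ik}f_k\quad\text{on }\ell_{ik}\qquad\text{whenever } b^j_i<b^j_k .
$$
Fix $j$ and, for this step only, number the planes so that $b^j_1<\cdots<b^j_a$. If $f_k=0$ for all $k>l$, then $f_l$ vanishes on the $a-l$ lines $\ell_{lk}$ with $k>l$.

Conversely, any such $f_l$ can be completed to an element of $L^j$ by choosing $f_{l-1},\dots,f_1$ in turn. Indeed, the values prescribed for $f_i$ on the lines $\ell_{ik}$ with $k>i$ agree at the intersection points of these lines, by (ii). They therefore define a section of $\OO(d-b^j_i)$ on a nodal plane curve, and such a section lifts to the plane.

Hence $L^j$ has a filtration whose $l$-th quotient is the coordinate ring of $\Pi_l$, generated in degree $b^j_l+a-l$. By \eqref{EQ:drops}, these degrees are the drops of the $j$-th group. It follows that $X=L^1\oplus L^2\oplus L^3$ is a maximal Cohen--Macaulay $B$-module, generated in degrees less than $n$, with Hilbert series $\sum_{d\text{ a drop}}t^d/(1-t)^3$. The same filtration, with no shifts and all gluing functions equal to $1$, shows by a comparison of Hilbert series that $B$ consists of all tuples of forms which agree on the lines $\ell_{ik}$.

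The sheaf of $L^j$ is invertible at every non-special point of $\Sigma$. In fact, by (ii), near such a point there is a tuple of units which satisfies the gluing conditions, and division by this tuple identifies the sheaf with $\OO_\Sigma$.

\medskip\noindent{\em Step 3. The set of points.}
Choose general $\xi,\eta\in X_n$. For $\zeta\in X_d$, compute the $3\times3$ determinant $\det(\xi,\eta,\zeta)$ on each plane. These determinants are forms of degree $d$, and they agree on the lines $\ell_{ik}$ by (i). We obtain a graded map $X\to B$. Let $J$ be its image and let $Z\subset\Sigma$ be the subscheme defined by $J$. We claim that $Z$ is finite and reduced.

Away from the special points, the sheaf of $X(n)$ is a vector bundle of rank $3$ generated by $X_n$, and $Z$ is the scheme where $\xi$ and $\eta$ are dependent. By Bertini's theorem for degeneracy loci, this part of $Z$ is finite and reduced, and misses the lines $\ell_{ik}$.

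At a special point, choose local coordinates $x,y,z$ with $\Sigma=\{xy=0\}$. Write local sections as pairs, with the first entry on $y=0$ and the second on $x=0$. After permuting the $L^j$ and rescaling the second entries by units with product $1$, we may assume by (iii) that the gluing functions are $z$, $1/z$, $1$. The three stalks are then
$$
L=\langle(z,1),(x,0)\rangle,\qquad L'=\langle(1,z),(0,y)\rangle,\qquad\OO_\Sigma .
$$
The third component of $\xi$ is a unit. Subtracting multiples of $\xi$, we may assume that the third components of $\eta$ and $\zeta$ are zero. So the stalk of $J$ is $\eta_1L'+\eta_2L$, where
$$
\eta_1=c\,(z,1)+c'(x,0),\qquad\eta_2=e\,(1,z)+e'(0,y),
$$
and $c,e$ are units by generality. This ideal is $(cz+c'x,\ cy,\ ez+e'y,\ ex)=(x,y,z)$, which proves the claim.

\medskip\noindent{\em Step 4. The $h$-vector and the socle.}
The map $(\xi,\eta):B(-n)^2\to X$ is injective, since it is so at the generic points of $\Sigma$. Its cokernel has depth at least $2$ and maps onto $J$. This surjection is an isomorphism away from $Z$, so its kernel has dimension at most $1$. A module of depth at least $2$ has no such nonzero submodule. Hence
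$$
0\to B(-n)^2\to X\to J\to0
$$
is exact and $B/J$ has depth at least $1$. Thus $B/J$ is the coordinate ring of $Z$. By Lemma~\ref{L:series}, its $h$-vector is $\bh(M\lambda,M\mu,M\nu)$.

Up to a shift, its canonical module is $\Ext^2_B(B/J,B)\cong\Ext^1_B(J,B)$. Since $\Ext^1_B(X,B)=0$, this is a quotient of $\Hom_B(B(-n)^2,B)$ and is generated in a single degree. So $Z$ is level.
\end{proof}

\begin{cor}\label{C:np}
It is NP-hard to decide whether a given sequence $(1,3,h_2,\dots,h_{s-1},2)$ is the $h$-vector of a level set of points in $\PP^3$, even if the entries are written in unary.
\end{cor}

\begin{proof}
Deciding \eqref{EQ:match} is the problem of numerical matching with target sums. Hulett, Will and Woeginger \cite{HWW} proved that it is strongly NP-hard even when all the given integers are distinct. The length and the entries of $\bh(M\lambda,M\mu,M\nu)$ are bounded by a polynomial in $a$ and the largest part, so Theorem~\ref{T:points} gives a polynomial reduction.
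\end{proof}

We now answer the last part of Question~\ref{Q:main}.

\begin{thm}\label{T:ex}
The sequence of socle degree $32$
$$
(1,3,5,7,\dots,23,25,\ 26,27,28,29,30,30,30,29,28,27,26,25,23,21,18,15,12,9,6,2)
$$
is the $h$-vector of a level algebra with the WLP, but not of any level set of points in $\PP^3$.
\end{thm}

\begin{proof}
This is $\bh(\alpha,\beta,\gamma;32)$ for the admissible quadruple with $\alpha=(14,8)$, $\beta=(7,1)$, $\gamma=(18,12)$. The algebra $T=\kk[z]/(z^2)$ with $g=z$ realizes $((1),(1),(1,1))$. Three copies of this triple, together with $(\kappa,0,\kappa)$ for $\kappa=(11,8)$ and $(0,\kappa,\kappa)$ for $\kappa=(4,1)$, add up to $(\alpha,\beta,\gamma)$. The first assertion follows from Proposition~\ref{P:constr}.

Here $a=2$, $n=33$, and the drops are $13,18,20,25,27,32$. Suppose that a level set of points has this $h$-vector. By Lemma~\ref{L:sqfree}, we may apply Lemma~\ref{L:bundle} with $f$ squarefree. Then $m=1$ for both lines, so on each of them $d'_1+d'_2+d'_3=66$ and
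$$
66\le d_1+d_2+d_3\le69 .
$$
The line which receives $13$ must therefore receive two further drops with sum between $53$ and $56$. But the sums of two of the numbers $18,20,25,27,32$ are $38,43,45,47,50,52,57,59$, a contradiction.
\end{proof}

Our proof gives no useful bound for the number $N$ in Theorem~\ref{T:horn}, and Corollary~\ref{C:np} concerns only sets of points. We end with the following question.

\begin{ques}
Can one take $N=1$ in Theorem~\ref{T:horn}? Can the Artinian level sequences of codimension $3$ and type $2$ be recognized in polynomial time?
\end{ques}

\end{document}
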